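\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\nin{\noindent}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\OO{{\mathcal O}}
\def\HH{{}^p{\mathcal H}}
\def\ph{\varphi}
\def\Gr{{\rm Gr}}
\def\Ker{{\rm Ker}\,}
\def\MHM{{\rm MHM}}
\def\Sing{{\rm Sing}\,}
\def\simto{\buildrel\sim\over\to}

\begin{document}
\title[Vanishing cycles of smoothings]
{Vanishing cycles of one-parameter smoothings by weights and Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dimca and Saito on the modified
Lefschetz decomposition of the vanishing cycle sheaf of a one-parameter
smoothing. The upper bound for the weights of constant sheaves makes one
family of powers of $N$ injective and another one surjective. This leaves
two possible centers for a Jordan block, and determines the primitive
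parts. We also reprove their formula for quasi-semistable degenerations
without the Thom--Sebastiani theorem, and their non-vanishing theorem for
Lefschetz pencils, in a sharper form, without Hodge theory.
\end{abstract}

\maketitle

\centerline{\bf Introduction}

\bs\nin
Let $f$ be a holomorphic function on an $n$-dimensional complex analytic
space $X$, and put $Y=f^{-1}(0)$. We call $f$ a {\it smoothing} if
$\dim Y<n$ and $X\setminus Y$ is smooth of pure dimension $n$. Up to
shrinking $X$ around $Y$, this is the situation of Dimca and Saito [4].
We write $\psi=\psi_{f,1}$ and $\ph=\ph_{f,1}$ for the unipotent nearby and
vanishing cycle functors, shifted so as to preserve mixed Hodge modules,
and $N$ for the logarithm of the monodromy. Consider the pure Hodge modules
$$V_k:=\Gr^W_k\ph\,\HH^n\Q_X,\qquad V=\textstyle\bigoplus_kV_k,$$
where $\HH^j$ denotes perverse cohomology. The main theorem of [4]
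(Theorem~2 there) is the following.

\ms\nin
{\bf Theorem~1.} {\it For any smoothing $f$, there are $N$-stable graded
subobjects $V',V''$ of $V$ in $\MHM(Y)$ such that $V=V'\oplus V''$ and
$$N^i:V'_{n+i}\simto V'_{n-i}(-i),\quad
N^i:V''_{n-1+i}\simto V''_{n-1-i}(-i)\quad(i>0).\leqno(0.1)$$
The kernels $K'_k$, $K''_k$ of $N$ on $V'_k$, $V''_k$ are given by}
$$\aligned
K'_k&\cong\Gr^W_{k-2}(\HH^{n-1}\Q_Y/\HH^{n-1}\Q_X)(-1)&&(k\le n),\\
K''_k&\cong\Gr^W_k\HH^n\Q_X&&(k\le n-1).\endaligned\leqno(0.2)$$

\ms
The proof in [4] starts from the identification of $\Gr^W_n\HH^n\Q_X$ with
the intersection complex. It derives a four-term exact sequence from the
cone of $\Q_X[n]\to{\rm IC}_X\Q$ (Theorem~1 there), and compares the
vanishing cycle triangles of the three complexes by the nine lemma and the
snake lemma. The morphism ${\rm Var}$ then identifies one of the terms with
$\Ker N$, and the Lefschetz decomposition of the nearby cycles is carried
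through the resulting diagram (Lemma~1.4 there).

We need none of these steps. The module $\ph\,\HH^n\Q_X$ differs from the
nearby cycles of a pure module only in weights $<n$, and it differs from the
vanishing cycles of that module only in weights $<n$. The first fact shows
that each Jordan block of $V$ has center $\ge n-1$, and the second that it
has center $\le n$. So {\it every} graded Jordan decomposition of $V$ gives
a decomposition as in Theorem~1. The two differences give the two formulas
in (0.2). The same argument yields Theorem~4 of [4]:

\ms\nin
{\bf Corollary~1.} {\it For $k<n$, the kernel of $N$ on
$\Gr^W_k\psi(\Q_X[n])$ is isomorphic to}
$$\Gr^W_k(\HH^{n-1}\Q_Y/\HH^{n-1}\Q_X)\oplus\Gr^W_k\HH^n\Q_X.$$

\ms
The two geometric theorems of [4] have short proofs as well. Let $f$ be a
proper morphism from $X$ to a disc such that $X_0=f^{-1}(0)$ is reduced with
simple normal crossings. Following [4], we call $f$ {\it quasi-semistable}
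if near each point of $\Sigma:=X_0\cap\Sing X$ it is isomorphic to the
function $t$ on the germ at $0$ of
$$\{y_1\cdots y_k=y_nt\}\subset\C^{n+1}\quad(2\le k\le n-1).\leqno(0.3)$$
The basic example is a pencil $\{g_1\cdots g_r=tg_0\}$, where the $g_k$
define smooth divisors crossing normally. Let $Y_1,\dots,Y_r$ be the
components of $X_0$. Put $Y_I=\bigcap_{k\in I}Y_k$ and
$E_I=\Q_{Y_I}[n-|I|]$ for $I\ne\emptyset$. For $|I|\ge2$, put
$Y'_I=Y_I\cap\Sigma$ and $E'_I=\Q_{Y'_I}[n-|I|-1]$.

\ms\nin
{\bf Theorem~2.} {\it If $f$ is quasi-semistable, then the monodromy of its
nearby cycle sheaf is unipotent, and $\Gr^W_{n-1+i}\psi(\Q_X[n])$ is
isomorphic to}
$$\bigoplus_{l\ge\max(-i,0)}\Bigl(\,\bigoplus_{|I|=i+2l+1}E_I(-i-l)\ \oplus
\bigoplus_{|I|=i+2l+2}E'_I(-i-l-1)\Bigr).$$

\ms
Taking cohomology gives the weight spectral sequence of [4], Theorems~5 and
3.2, see Remark~(3.2) below. The proof in loc.~cit.\ uses a
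Thom--Sebastiani theorem, and then a blow-up and the decomposition theorem
to see that certain local systems are constant. We use instead that the
Milnor fibers along $\Sigma$ are contractible. This observation about the
base locus of a pencil is known from the theory of Milnor classes, see [9],
[10].

\ms\nin
{\bf Theorem~3.} {\it Let $L_1,L_2$ be very ample line bundles on a
connected complex projective manifold $Y$ of dimension $n\ge2$. Let $Y_s$ be
a smooth member of $|L|$, where $L=L_1\otimes L_2$. Then the cokernel of
$$H^{n-1}(Y,\Q)\to H^{n-1}(Y_s,\Q)$$
has dimension at least $2$, unless $(Y,L)\cong(\P^n,\OO(2))$. In that case
its dimension is $1$ for $n$ odd, and $0$ for $n$ even.}

\ms
This contains Theorem~6 of [4], which asserts that the cokernel is nonzero
and improves Katz [5], Cor.~6.4. It is deduced in [4] from the weight
spectral sequence, an induction on $n$, and a characterization of projective
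space. We write down one section of $L$ with an $A_2$-singularity. Placing a
Milnor lattice inside the vanishing lattice is a classical method, see for
instance Beauville [2]. For surfaces the non-vanishing also follows from the
classification of Zak [15], which relies on degenerations of isolated
singularities too, see Lvovski [8].

\ms
Section~1 lists the standard facts that we use. Theorem~1 and Corollary~1
are proved in Section~2, and Theorem~2 in Section~3. Section~4, which is
independent of the others, contains the proof of Theorem~3.

\section{Preliminaries}

\nin
{\bf 1.1.~Weights.}
As in [4], pure Hodge modules are polarizable. The functors $\Gr^W_k$ are
exact on mixed Hodge modules. Any subobject of a pure Hodge module is a
direct summand. A pure Hodge module is a locally finite direct sum of
modules with distinct strict supports, and morphisms respect this
decomposition. See [11], 5.1--2.

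\ms\nin
{\bf 1.2.~Nearby and vanishing cycles.}
The functors $\psi,\ph:\MHM(X)\to\MHM(Y)$ are exact. If $M$ is supported in
$Y$, then $\psi M=0$ and $\ph M=M$. For a complex $M$ there is a
distinguished triangle
$$M|_Y[-1]\to\psi M\to\ph M\to,\leqno(1.2.1)$$
whose second morphism commutes with $N$. If $L$ is pure of weight $n$, then
the definition of $W$ on $\psi L$ and $\ph L$ gives for $i\ge0$
$$\aligned N^i&:(\Gr^W_{n-1+i}\psi L)(i)\simto\Gr^W_{n-1-i}\psi L,\\
N^i&:(\Gr^W_{n+i}\ph L)(i)\simto\Gr^W_{n-i}\ph L.\endaligned\leqno(1.2.2)$$
See [11], 5.1.6 and [12], Section~2.

\ms\nin
{\bf 1.3.~Constant sheaves.}
On a complex analytic space $Z$, the constant sheaf is locally a complex of
mixed Hodge modules. The $\HH^j\Q_Z$, and the canonical morphisms obtained
from (1.2.1) by taking cohomology, are defined globally, see [12], 2.19.
By [3], 4.2.4 and [12], 2.26,
$$\HH^j\Q_Z\ \hbox{has weights $\le j$, and is zero for $j>\dim Z$.}
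\leqno(1.3.1)$$
If $Z$ is smooth of pure dimension $d$, then $\Q_Z[d]$ is a pure Hodge
module of weight $d$.

\ms\nin
{\bf 1.4.~Jordan normal form.}
Let $V=\bigoplus_kV_k$ be the weight-graded object of a mixed Hodge module,
with morphisms $N:V_k\to V_{k-2}(-1)$. A {\it block} of type $[a,b]$ is a
nonzero $N$-stable graded subobject $S$, concentrated in the degrees
$a,a+2,\dots,b$, such that $N:S_k\simto S_{k-2}(-1)$ for $a<k\le b$. Its
{\it center} is the integer $(a+b)/2$.

{\it Any such $V$ is a locally finite direct sum of blocks.} We recall the
usual proof, omitting Tate twists. Treating each strict support separately,
we may assume that only finitely many $V_k$ are nonzero. Choose $(m,b)$ with
$N^mV_b\ne0$ and $m$ maximal. By (1.1) there are a complement $P$ of
$\Ker N^m$ in $V_b$, and $r:V_{b-2m}\to P$ with $rN^m|_P={\rm id}$. Then
$S=\bigoplus_{j=0}^mN^jP$ is a block. Let $\rho:V\to S$ be $N^jrN^{m-j}$ on
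$V_{b-2j}$ for $0\le j\le m$, and zero in the other degrees. It is the
identity on $S$, and commutes with $N$ because $N^{m+1}=0$. Hence
$V=S\oplus\Ker\rho$. Since $N^mV_b\subset S$, we have $N^m(\Ker\rho)_b=0$.
We conclude by induction on the number of pairs $(j,k)$ with $N^jV_k\ne0$.

\section{Proof of Theorem 1 and Corollary 1}

\nin
{\bf 2.1.~Proof of Theorem~1.}
Put $M=\HH^n\Q_X$, $B=W_{n-1}M$ and $L=M/B$. By (1.3.1), $L$ is pure of
weight $n$ and $\HH^n\Q_Y=0$. Since $X\setminus Y$ is smooth, $B$ and
$\HH^{n-1}\Q_X$ are supported in $Y$. In particular $\psi M=\psi L$, and the
cohomology sequence of (1.2.1) for $\Q_X[n]$ ends with
$$0\to\HH^{n-1}\Q_X\to\HH^{n-1}\Q_Y\to\psi L\to\ph M\to0.$$
Put $A=\HH^{n-1}\Q_Y/\HH^{n-1}\Q_X$. Using also the exactness of $\ph$, we
have exact sequences
$$0\to A\to\psi L\to\ph M\to0,\qquad 0\to B\to\ph M\to\ph L\to0.
\leqno(2.1.1)$$
Both $A$ and $B$ have weights $<n$, the former by (1.3.1). Therefore
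$$\Gr^W_k\psi L\simto V_k\simto\Gr^W_k\ph L\quad(k\ge n).\leqno(2.1.2)$$

Let $i\ge1$. By (2.1.2) and (1.2.2), the morphism
$N^i:V_{n-1+i}(i)\to V_{n-1-i}$ is identified with the surjection
$\Gr^W_{n-1-i}\psi L\to V_{n-1-i}$. Likewise, $N^i:V_{n+i}(i)\to V_{n-i}$
becomes an isomorphism when followed by $V_{n-i}\to\Gr^W_{n-i}\ph L$. So
(2.1.1) gives exact sequences
$$0\to\Gr^W_{n-1-i}A\to V_{n-1+i}(i)\buildrel{N^i}\over\longrightarrow
V_{n-1-i}\to0,\leqno(2.1.3)$$
$$0\to V_{n+i}(i)\buildrel{N^i}\over\longrightarrow V_{n-i}\to
\Gr^W_{n-i}B\to0.\leqno(2.1.4)$$

Decompose $V$ into blocks, and let $S$ be one of them, of type $[a,b]$. If
its center were $<n-1$, then $i:=n-1-a$ would be positive and $n-1+i>b$, so
$S_a$ would not be in the image in (2.1.3). If its center were $>n$, then
$i:=b-n$ would be positive and $n-i<a$, so $N^i$ would kill $S_b$, contrary
to (2.1.4). Thus $V=V'\oplus V''$, where $V'$ and $V''$ are the sums of the
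blocks with center $n$ and $n-1$ respectively. This proves (0.1).

For $k\le n$, take $i=n+1-k$ in (2.1.3). There $N^i$ is bijective on $V''$,
while on $V'$ it is the isomorphism $N^{i-1}:V'_{2n-k}(i)\simto V'_k(1)$
followed by $N$. Hence $K'_k(1)\cong\Gr^W_{k-2}A$.

For $k\le n-1$, take $i=n-k$ in (2.1.4). There $N^i$ is bijective on $V'$,
while on $V''$ it becomes bijective when followed by $N$, so that its image
is a complement of $K''_k$ in $V''_k$. Hence
$K''_k\cong\Gr^W_kB=\Gr^W_kM$. This proves (0.2).\qed

\ms\nin
{\bf 2.2.~Proof of Corollary~1.}
We have $\psi(\Q_X[n])=\psi L$, since the $\HH^j\Q_X$ for $j\ne n$ are
supported in $Y$. Put $i=n-k$, and let $J\subset\Gr^W_k\psi L$ be the image
of $N^i$. By (1.2.2) it is a complement of $\Ker N$. By (2.1.2) and (2.1.4)
it maps injectively to $V_k$ with cokernel $\Gr^W_kB$. So
$(\Gr^W_k\psi L)/J$ is an extension of $\Gr^W_kB$ by $\Gr^W_kA$, which
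splits by (1.1).\qed

\ms\nin
{\bf Remarks~2.3.}
(i) The subobject $V'$ is independent of all choices, since it is generated
under $N$ by the kernels in (2.1.3). Only its complement $V''$ is
noncanonical.

\ms
(ii) The two sequences (2.1.1) occur as a row and a column of the second
diagram in [4], 2.2. Our point is that they can be used separately, and that
nothing has to be known about $A$ and $B$ except the bound on their weights.
For earlier work on the isolated singularity case, see Steenbrink [14] and
the references in [4]. The description of vanishing cohomology by blocks and
their centers is customary, see for instance [6], Section~1, where blocks
are called $N$-strings.

\section{Quasi-semistable case}

\nin
{\bf 3.1.~Proof of Theorem~2.}
After shrinking the disc, $f$ is a smoothing. Since $X$ is locally a
hypersurface, $M=\Q_X[n]$ is perverse, and the first sequence in (2.1.1)
reads
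$$0\to\Q_{X_0}[n-1]\to\psi M\to\ph M\to0.\leqno(3.1.1)$$
Write $\Gr^W=\bigoplus_k\Gr^W_k$. The Mayer--Vietoris resolution of
$\Q_{X_0}$ by the $\Q_{Y_I}$ gives the familiar formula
$$\Gr^W(\Q_{X_0}[n-1])\cong\textstyle\bigoplus_{|I|\ge1}E_I,\leqno(3.1.2)$$
where $E_I$ has weight $n-|I|$. Apply Theorem~1 to the manifold
$X\setminus\Sigma$. There $V''=0$, and $V'$ is a sum of blocks with center
$n$ whose lowest terms are the $E_I(-1)$ with $|I|\ge2$. Thus we recover the
formula of Steenbrink [13]
$$\Gr^W\ph M\cong\textstyle\bigoplus_I\bigoplus_{a=1}^{|I|-1}E_I(-a)
\quad\hbox{on}\ X_0\setminus\Sigma.\leqno(3.1.3)$$

Now take a point of $\Sigma$, and intersect (0.3) with a polydisc of radius
$\varepsilon$. Eliminating $y_n$, we identify the fiber over $t\ne0$ with
$$\{(y_1,\dots,y_{n-1}):\ |y_\nu|<\varepsilon\ \hbox{for all}\ \nu,\ \
|y_1\cdots y_k|<\varepsilon|t|\}.$$
Scalar multiplication contracts these sets to the origin, simultaneously for
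all $t$. So the full vanishing cycle complex has zero stalks along $\Sigma$.
Its non-unipotent part, which is also that of the nearby cycles, vanishes
outside $\Sigma$ because $f$ is semistable there [13]. It therefore vanishes
everywhere.

The module $\ph M$ is supported in $Z=\Sing X_0$, and $\Sigma\subset Z$ is
defined locally by the single equation $y_n=0$. For the inclusion
$j:Z\setminus\Sigma\to Z$, extension by zero is thus an exact functor $j_!$
on the mixed Hodge modules which extend to $Z$, see [12], 2.8 and 2.11. By
the vanishing of the stalks, $j_!j^*\ph M\to\ph M$ is an isomorphism. Hence,
by (3.1.3), $\ph M$ is an iterated extension of the $j_!j^*E_I(-a)$ with
$1\le a<|I|$. As $Y'_I$ is a smooth divisor in $Y_I$, we have exact
sequences
$$0\to E'_I\to j_!j^*E_I\to E_I\to0.$$
By (1.1), $\Gr^W$ turns extensions into direct sums. So (3.1.1) and (3.1.2)
give
$$\Gr^W\psi M\cong\bigoplus_I\Bigl(\,\bigoplus_{a=0}^{|I|-1}E_I(-a)\oplus
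\bigoplus_{a=1}^{|I|-1}E'_I(-a)\Bigr).$$
It remains to collect the terms of weight $n-1+i$. For $E_I(-a)$ this means
$|I|=2a-i+1$, and we put $l=a-i$. For $E'_I(-a)$ it means $|I|=2a-i$, and we
put $l=a-i-1$. In both cases the bounds on $a$ become $l\ge-i$ and
$l\ge0$.\qed

\ms\nin
{\bf Remark~3.2.}
Suppose $X_0$ is algebraic, or K\"ahler in the sense of [4], 3.1. As in
loc.~cit., the filtration $W$ defines a spectral sequence of mixed Hodge
structures
$$E_1^{-i,j+i}=H^j(X_0,\Gr^W_{n-1+i}\psi M)\Rightarrow
H^{j+n-1}(X_\infty,\Q),$$
whose abutment is the limit mixed Hodge structure by [12], 2.14. Theorem~2
computes the $E_1$-terms, since $H^j(X_0,E_I)=H^{j+n-|I|}(Y_I)$ and
$H^j(X_0,E'_I)=H^{j+n-|I|-1}(Y'_I)$. In particular $E_1^{p,q}$ is pure of
weight $n-1+q$, so that $d_r=0$ for $r\ge2$. These are the assertions of
[4], Theorems~5 and 3.2.

\section{Case of Lefschetz pencils}

\nin
In this section $Y$, $L_1$, $L_2$, $L$ are as in Theorem~3. We write $O(m)$
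for a function vanishing to order at least $m$ at the origin.

\ms\nin
{\bf Lemma~4.1.} {\it If $(Y,L)\not\cong(\P^n,\OO(2))$, then there are
$\sigma,\tau\in H^0(Y,L)$ and $p\in Y$ such that $\tau(p)\ne0$ and
$\sigma/\tau=z_1^2+\dots+z_{n-1}^2+z_n^3$ in suitable analytic coordinates
centered at $p$.}

\ms\nin
{\it Proof.}
Exchanging $L_1$ and $L_2$ if necessary, we may assume
$(Y,L_1)\not\cong(\P^n,\OO(1))$. Then $h^0(L_1)>n+1$. Choose sections
$a_0,\dots,a_n$ of $L_1$ such that the $x_i=a_i/a_0$ are coordinates on a
connected open set, and a section $a$ outside their span. The function
$a/a_0$ is not affine-linear in $x$, so its Hessian matrix is nonzero at
some point $p$. After an affine-linear change of the $x_i$, and after
subtracting from $a$ a linear combination of $a_0,\dots,a_n$, we may assume
that $x(p)=0$ and
$$a/a_0=q(x)+O(3),$$
where $q$ is a quadratic form with $q(0,\dots,0,1)=1$. Since $L_2$ is very
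ample, it has sections $b_0,\dots,b_n$ with $b_0(p)\ne0$ and
$b_i/b_0=x_i+O(2)$ for $i\ge1$. Put
$$\sigma=a_1b_1+\dots+a_{n-1}b_{n-1}+ab_n,\qquad\tau=a_0b_0.$$
The function $h=\sigma/\tau$ equals $x_1^2+\dots+x_{n-1}^2+O(3)$, and its
restriction to the $x_n$-axis is $x_n^3+O(4)$. By the Morse lemma with
parameter $x_n$, we can write $h=z_1^2+\dots+z_{n-1}^2+g(x_n)$, where
$g(x_n)$ is the critical value of $h$ for fixed $x_n$. The coordinates
$x_1,\dots,x_{n-1}$ of the critical point are divisible by $x_n^2$. Hence
$g=x_n^3+O(4)$, and we take $z_n=g^{1/3}$.\qed

\ms\nin
{\bf 4.2.~Proof of Theorem~3.}
If $(Y,L)\cong(\P^n,\OO(2))$, then $Y_s$ is a smooth quadric. Its middle
Betti number is $2$ for $n$ odd and $0$ for $n$ even, which gives the last
assertion.

Otherwise take $\sigma,\tau,p$ as in Lemma~(4.1). Let $D$ be a small closed
ball around $p$ in the coordinates $z$, and let
$F=D\cap\{\sigma=\eta\tau\}$ with $0<|\eta|\ll1$. This is the Milnor fiber
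of an $A_2$-singularity. It is classical (see [1], Section~2) that
$H_{n-1}(F,\Q)$ has dimension $2$, with intersection matrix
$$\pm\begin{pmatrix}2&-1\\-1&2\end{pmatrix}\ \ (n\ \hbox{odd}),\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \ (n\ \hbox{even}).$$

The smooth members of $|L|$ are isotopic in $Y$, so it is enough to treat
one of them. By Bertini's theorem we can take $Y_s$ defined by a section as
close to $\sigma-\eta\tau$ as we wish. Since $F$ is smooth and transversal
to $\partial D$, Ehresmann's theorem gives an oriented diffeomorphism
$F\cong Y_s\cap D$. Consider
$$H_{n-1}(F,\Q)\to H_{n-1}(Y_s,\Q)\to H_{n-1}(Y,\Q).$$
The first morphism preserves intersection numbers, and is therefore
injective, both matrices above being invertible. The composition factors
through $H_{n-1}(D,\Q)=0$. So the kernel of the second morphism has
dimension at least $2$, and this kernel is dual to the cokernel in
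Theorem~3.\qed

\ms\nin
{\bf Remarks~4.3.}
(i) The kernel just considered is spanned by the vanishing cycles of a
Lefschetz pencil, see [7]. So these are nonzero unless $n$ is even and
$(Y,L)\cong(\P^n,\OO(2))$. A tensor product of three very ample line bundles
on $\P^n$ has degree at least $3$. Thus both cases of [4], Theorem~6 are
covered.

\ms
(ii) The lower bound $2$ is attained by plane cubics, and by curves of
bidegree $(2,2)$ on $\P^1\times\P^1$.

\end{document}
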